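\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Gp}{\G^{\bowtie p}_{\ext}}
\newcommand{\frag}{\textrm{fLTL}$_{\setminus\mathbf{GU}}$}
\newcommand{\sub}{\mathit{Sub}}
\newcommand{\rec}{\mathit{Rec}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\MP}{\mathit{MP}}
\newcommand{\lr}{\mathrm{lr}}
\newcommand{\mdp}{\mathsf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\idf}{\mathbf{1}}
\newcommand{\avg}[2]{\langle #1,#2\rangle}
\newcommand{\mypara}[1]{\smallskip\noindent{\bf #1}\ }

\begin{document}
\title{A short proof of controller synthesis for\\ MDPs and frequency LTL$_{\setminus\mathbf{GU}}$}
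\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Frequency LTL adds to LTL an operator that bounds from below the long-run frequency with which a subformula holds. Forejt, Kr\v{c}\'al and K\v{r}et\'insk\'y proved that controllers for Markov decision processes can be synthesised in doubly exponential time for the fragment \frag{}, in which no until lies below a globally operator. We give a short and elementary proof of their theorem. Our automaton consists of one subset construction and a buffer of letters. Our controller restarts repeatedly from a stationary distribution, so that its analysis needs only the law of large numbers. The proof uses no earlier result on translating LTL or on mean-payoff objectives.
\end{abstract}

\section{Introduction}

A Markov decision process (MDP) describes a system that is driven partly by a controller and partly by chance. Such a system can seldom guarantee that a desirable event happens at every step, but it can often guarantee that the event happens at most steps. Frequency LTL (fLTL) expresses such guarantees by the formulae $\G^{\geq p}_{\inf}\psi$ and $\G^{\geq p}_{\sup}\psi$. They state that the positions satisfying $\psi$ have lower, respectively upper, density at least $p$. For instance,
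\begin{equation}\label{eq:example}
(\neg r\U s)\;\wedge\;\G^{\geq 0.95}_{\inf}\big(\neg r\vee\X(a\wedge\F c)\big)
\end{equation}
says that no request comes before the start signal, and that at $95\%$ of positions any request is acknowledged in the next step and eventually completed.

Forejt, Kr\v{c}\'al and K\v{r}et\'insk\'y~\cite{FKK15} solved controller synthesis for the fragment \frag{}, which forbids $\U$ below $\G$ and below the frequency operators. Their proof has two substantial parts. The first builds a deterministic automaton from a master and three kinds of slave automata. The slaves move tokens, and the acceptance condition asks whether the tokens, after a substitution, propositionally prove the master's formula. The second part solves the resulting mean-payoff problem by importing infinite-memory strategies from~\cite{CKK15} and interleaving them. We replace both parts by direct arguments.

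\mypara{Related work.}
The only earlier proof of the theorem known to us is that of~\cite{FKK15}, whose translation was later implemented in~\cite{KMSZ18}. We keep its three-step plan, its class of automata and its linear constraints. We also use its observation that formulae starting with $\F$, $\G$ or a frequency operator eventually stop changing their truth value.

Guessing these limit values and checking the guess is a known technique for LTL~\cite{KE12,KV15}. Its general form is the Master Theorem of Esparza, K\v{r}et\'insk\'y and Sickert~\cite{EKS18}, and Lemma~\ref{lem:guess} is an easy instance of the same idea with frequencies added. Forejt and Kr\v{c}\'al~\cite{FK15} replace frequency subformulae by constants when all bounds are $1$. M\"uller and Sickert~\cite{MS17} handle $\X$ with a buffer. Our subset construction rests on the expansion laws of the classical tableau~\cite{VW86}, and its states are essentially the truth tables of the master formulae of~\cite{FKK15}.

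The description of long-run action frequencies by flows is classical~\cite{AS91,MT05}. In~\cite{BBC14,CKK15} a flow is realised almost surely by perturbing it into irreducible ones and letting the perturbation vanish. Phases of growing length are standard in this literature, and a random choice is used to divide probability among recurrent classes in~\cite{KV02,BBC14}. Our controller combines these two devices.

\mypara{Our contributions.}
We prove the main theorem of~\cite{FKK15} in full, for strict and non-strict bounds, inferior and superior limits, and arbitrary nesting within the fragment. There are two simplifications.

First, once the limit values are guessed, every until-free subformula depends on a bounded window of letters. One buffer therefore does the work of all the slaves. Its output is passed to the subset construction by a membership test, so tokens and propositional proofs are not needed.

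Second, a Markov chain started in a stationary distribution has exactly the right expected frequencies over every horizon, whether or not it is irreducible. A controller that keeps redrawing its starting state therefore needs no perturbation, no ergodic theorem and no estimate of convergence times.

Section~\ref{sec:alg} derives the theorem from two statements, which are proved in Sections~\ref{sec:automata} and~\ref{sec:mp}.

\section{Preliminaries}

We write $\idf[P]$ for the truth value ($0$ or $1$) of a statement $P$. ``For large $n$'' means for all but finitely many $n$. The symbol $\bowtie$ stands for $\geq$ or $>$, independently for each constraint, and $\ext$ stands for $\inf$ or $\sup$. For a bounded sequence $(c_n)_{n\geq0}$, let $\lr_{\inf}(c_n)$ and $\lr_{\sup}(c_n)$ be the limit inferior and the limit superior of $\frac1t\sum_{n<t}c_n$. Neither changes if finitely many terms are altered, inserted or deleted.

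\mypara{Markov decision processes.}
An MDP $\mdp=(S,A,\Act,\delta,\hat s)$ has finite sets $S$ of states and $A$ of actions, and an initial state $\hat s$. The non-empty sets $\Act(s)$ of actions enabled in the states $s$ partition $A$. Playing $a$ leads to $s$ with the rational probability $\delta(a)(s)$.

\mypara{Strategies.}
A strategy maps each history $s_0a_0\cdots s_n$ to a distribution on $\Act(s_n)$. Together with a starting state it induces a probability measure on runs $s_0a_0s_1a_1\cdots$. Finite memory does not suffice for our logic~\cite{FK15}, so, as in~\cite{FKK15}, a strategy is output as a finite program with unbounded counters. Our programs toss private coins. Such a program defines a strategy in the above sense, which gives $a$ after $h$ the conditional probability that the program plays $a$ given $h$. By the chain rule, both induce the same measure on runs.

\mypara{End components.}
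Let $\emptyset\neq T\subseteq S$, and let $B$ be a set of actions enabled in $T$, with at least one for each state of $T$. The pair $(T,B)$ is an \emph{end component} if the actions of $B$ cannot leave $T$ and make $T$ strongly connected. We use three textbook facts~\cite[Section~10.6]{BK08}.
\begin{itemize}
\item[(F1)] Under any strategy, the states and actions that occur infinitely often in a run almost surely form an end component.
\item[(F2)] Given $F\subseteq S$, the maximal ones among the end components disjoint from $F$ can be computed in polynomial time.
\item[(F3)] The maximal probability of reaching a set of states, and a memoryless strategy attaining it, can be computed in polynomial time.
\end{itemize}

\mypara{Law of large numbers.}
We use the following form~\cite[Section~VII.9]{Feller}. If $\E[Z_k\mid Z_1,\dots,Z_{k-1}]=0$ for all $k$, the positive numbers $b_k$ increase to infinity, and $\sum_k\E[Z_k^2]/b_k^2<\infty$, then $(Z_1+\dots+Z_K)/b_K\to0$ almost surely.

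\mypara{Frequency LTL.}
Formulae over a finite set $Ap$ of propositions are given by
\[
\varphi::=\true\mid\false\mid a\mid\neg a\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\X\varphi\mid\F\varphi\mid\G\varphi\mid\varphi\U\varphi\mid\Gp\varphi
\]
with $a\in Ap$ and rational $p\in[0,1]$. For a word $w=w[0]w[1]\cdots$ over $2^{Ap}$, we write $w^n$ for the suffix starting at position $n$, and $w[i,n)$ for $w[i]\cdots w[n-1]$. The LTL operators have their usual meaning, and
\[
w\models\Gp\psi\quad\iff\quad\lr_\ext\big(\idf[w^n\models\psi]\big)\bowtie p .
\]
A formula belongs to \frag{} if no $\U$ occurs in the scope of $\G$ or of any $\Gp$. We assume that $Ap$ contains only propositions occurring in the given formula.

\mypara{Automata.}
A \emph{clause} over a finite set $Q$ is a conjunction of atoms $\Inf(P)$, $\Fin(P)$ and $\MP^{\bowtie p}_\ext(r)$, where $P\subseteq Q$, $p\in\mathbb Q$ and $r:Q\to\mathbb Q$. On a sequence $\rho_0\rho_1\cdots$ over $Q$, these atoms mean that $P$ is visited infinitely often, that $P$ is visited finitely often, and that $\lr_\ext(r(\rho_n))\bowtie p$. No atom depends on a finite prefix of the sequence. A \emph{deterministic generalized Rabin mean-payoff automaton} (DGRMA) is a finite deterministic transition system with a set of clauses over its states. It accepts a word if its run satisfies one of the clauses.

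\section{Model-checking algorithm}\label{sec:alg}

Let the states of an MDP be labelled by letters from $2^{Ap}$. A run satisfies a formula if its sequence of labels does.

\medskip\noindent
\fbox{\parbox{0.96\textwidth}{\textbf{Controller synthesis problem.} The input is a labelled MDP $\mdp$, an \frag{} formula $\varphi$ and a rational $\vartheta\in[0,1]$. Determine whether some strategy satisfies $\varphi$ with probability at least $\vartheta$, and output one if it exists.}}

\begin{theorem}[\cite{FKK15}]\label{thm:main}
The controller synthesis problem can be solved, including the construction of the strategy, in time doubly exponential in $|\varphi|$ and polynomial in the rest of the input.
\end{theorem}

The algorithm has the usual three steps.

\mypara{1.~Deterministic automaton.}
We first translate the formula (Section~\ref{sec:automata}).

\begin{theorem}\label{thm:auto}
From an \frag{} formula $\varphi$ one can construct, in doubly exponential time, a DGRMA $\A$ that accepts exactly the models of $\varphi$. It has at most $2^{|\varphi|}$ clauses, each with at most $|\varphi|+1$ atoms.
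\end{theorem}

\mypara{2.~Product.}
The MDP $\mdp\times\A$ behaves as $\mdp$ and also records the state that $\A$ has reached on the labels seen so far. Since $\A$ is deterministic, the histories of $\mdp$ and of $\mdp\times\A$ correspond bijectively, and so do their strategies. Reading the clauses of $\A$ on the second component, a run satisfies $\varphi$ exactly when the corresponding run of the product satisfies some clause.

\mypara{3.~Product analysis.}
Each clause is then treated separately (Section~\ref{sec:mp}).

\begin{theorem}\label{thm:clause}
Given an MDP and a clause $\alpha$ over its states, one can compute in polynomial time a set $W_\alpha$ of states, and a strategy for each of them, such that
\begin{itemize}
\item[(i)] from each state of $W_\alpha$, its strategy satisfies $\alpha$ almost surely;
\item[(ii)] under any strategy, almost every run that satisfies $\alpha$ visits $W_\alpha$.
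\end{itemize}
\end{theorem}

\mypara{Finishing the proof of Theorem~\ref{thm:main}.}
Apply Theorem~\ref{thm:clause} to $\mdp\times\A$ and to every clause $\alpha$, and let $W=\bigcup_\alpha W_\alpha$. By (F3), compute the maximal probability $v$ of reaching $W$ and a strategy attaining it. By (ii), no strategy satisfies $\varphi$ with probability above $v$. To achieve $v$, follow the reachability strategy until some $W_\alpha$ is first entered, and then switch for ever to the strategy from (i). This works because $\alpha$ does not depend on finite prefixes. The answer is therefore positive exactly when $v\geq\vartheta$. We have run at most $2^{|\varphi|}+1$ polynomial-time computations on a product of size polynomial in $|\mdp|$ and doubly exponential in $|\varphi|$. \qed

\section{Automata characterization of \frag}\label{sec:automata}

We now prove Theorem~\ref{thm:auto}. Let $\sub$ be the set of all subformulae of $\varphi$, and let $I\subseteq\sub$ consist of those that contain no $\U$. Let $\rec\subseteq I$ consist of the members of $I$ whose top operator is $\F$, $\G$ or $\Gp$. For a word $w$, the \emph{type} of position $n$ is
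\[
\tau_n=\{\psi\in\sub\mid w^n\models\psi\}.
\]
We want to decide whether $\varphi\in\tau_0$. To do so, we estimate the types of distant positions and propagate the estimates back to position $0$.

\subsection{Estimating the types}

A \emph{guess} is a set $R\subseteq\rec$. For $\xi\in I$, form $\xi[R]$ by replacing each maximal subformula of $\xi$ that lies in $\rec$ with $\true$ if it belongs to $R$, and with $\false$ otherwise. The \emph{estimate} at position $n$ is
\[
e^R_n=\{\xi\in I\mid w^n\models\xi[R]\}.
\]
The only temporal operator left in $\xi[R]$ is $\X$. Hence $e^R_n$ is determined by $R$ and the letters $w[n],\dots,w[n+d]$, where $d$ is the nesting depth of $\X$ in $\varphi$. We call $R$ \emph{confirmed} on $w$ if
\begin{itemize}
\item[(C1)] for each $\F\xi\in R$, we have $\xi\in e_n^R$ for infinitely many $n$;
\item[(C2)] for each $\G\xi\in R$, we have $\xi\in e_n^R$ for large $n$;
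\item[(C3)] for each $\Gp\xi\in R$, we have $\lr_\ext\big(\idf[\xi\in e_n^R]\big)\bowtie p$.
\end{itemize}

\begin{example}
For formula~\eqref{eq:example}, the guess $R=\rec$ is confirmed if $c$ holds infinitely often and the positions satisfying $\neg r\vee\X a$ have lower density at least $0.95$.
\end{example}

\begin{lemma}[Correctness of estimates]\label{lem:guess}
Let $w$ be a word.
\begin{itemize}
\item[(i)] If $R$ is confirmed, then $e^R_n\subseteq\tau_n$ for large $n$.
\item[(ii)] Some confirmed $R$ satisfies $e^R_n=\tau_n\cap I$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We show by induction on $\chi\in I$ that, for large $n$, $\chi\in e^R_n$ implies $\chi\in\tau_n$. Constants and literals are unchanged by the substitution, and it commutes with $\wedge$, $\vee$ and $\X$, so these cases are immediate. A formula $\chi\in\rec\setminus R$ lies in no $e_n^R$. Finally, let $\chi\in R$ have the operand $\xi$. By the induction hypothesis for $\xi$, the condition (C1), (C2) or (C3) for $\chi$ remains true with $\tau_n$ in place of $e_n^R$. In each of the three cases it then says that $\chi$ holds at all large positions.

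(ii) As $n$ grows, the truth value of $\F\xi$ on $w^n$ can change only from true to false, that of $\G\xi$ only from false to true, and that of $\Gp\xi$ not at all. So there are $n_0$ and $R$ with $\tau_n\cap\rec=R$ for all $n\geq n_0$. From $n_0$ on, the substitution replaces formulae by their actual truth values, which gives $e_n^R=\tau_n\cap I$. Every member of $R$ holds at all positions from $n_0$ on, and (C1)--(C3) follow. \qed
\end{proof}

\subsection{Propagating the estimates}

For a letter $\nu$ and any set $t\subseteq\sub$, define $t'=\nu\cdot t\subseteq\sub$ by induction on subformulae. A constant or literal is in $t'$ if it is true in $\nu$. A conjunction is in $t'$ if both operands are, and a disjunction if at least one is. Further,
\[
\begin{array}{rcl}
\X\psi\in t'&\iff&\psi\in t,\\
\F\psi\in t'&\iff&\psi\in t'\text{ or }\F\psi\in t,\\
\G\psi\in t'&\iff&\psi\in t'\text{ and }\G\psi\in t,\\
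\psi\U\chi\in t'&\iff&\chi\in t'\text{ or }(\psi\in t'\text{ and }\psi\U\chi\in t),\\
\Gp\psi\in t'&\iff&\Gp\psi\in t.
\end{array}
\]
For a finite word put $\nu_1\cdots\nu_k\cdot t=\nu_1\cdot(\cdots(\nu_k\cdot t))$. The rules are positive, so $u\cdot t$ is monotone in $t$. They are valid for actual types, so $w[i,n)\cdot\tau_n=\tau_i$. Since $I$ is closed under subformulae, $(u\cdot t)\cap I$ depends only on $u$ and $t\cap I$.

The automaton will store the family
\[
q_n=\{t\subseteq\sub\mid\varphi\in w[0,n)\cdot t\}.
\]
It can be updated letter by letter:
\begin{equation}\label{eq:update}
q_0=\{t\mid\varphi\in t\},\qquad q_{n+1}=\{t\mid w[n]\cdot t\in q_n\}.
\end{equation}

\begin{lemma}[Correctness of propagation]\label{lem:prefix}
Let $w$ be a word.
\begin{itemize}
\item[(i)] If $q_n$ contains a subset of $\tau_n$ for some $n$, then $w\models\varphi$.
\item[(ii)] If $w\models\varphi$, then $\tau_n\cap I\in q_n$ for large $n$.
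\end{itemize}
\end{lemma}

\begin{proof}
(i) If $t\in q_n$ and $t\subseteq\tau_n$, then $\varphi\in w[0,n)\cdot t\subseteq w[0,n)\cdot\tau_n=\tau_0$.

(ii) For $i\leq n$ put $t_{i,n}=w[i,n)\cdot(\tau_n\cap I)$. We show by induction on $\psi\in\sub$ that, for each fixed $i$ with $\psi\in\tau_i$, we have $\psi\in t_{i,n}$ for large $n$. The statement is the case $\psi=\varphi$, $i=0$.

If $\psi\in I$, this holds because $t_{i,n}$ agrees on $I$ with $w[i,n)\cdot\tau_n=\tau_i$. If $\psi\notin I$, then by the definition of the fragment its top operator is $\wedge$, $\vee$, $\X$, $\F$ or $\U$. The first three cases follow directly from the induction hypothesis. Let $\psi=\chi_1\U\chi_2$, and choose $k\geq i$ with $\chi_2\in\tau_k$ and $\chi_1\in\tau_j$ for $i\leq j<k$. Finitely many uses of the hypothesis show that, for large $n>k$, we have $\chi_2\in t_{k,n}$ and $\chi_1\in t_{j,n}$ for all these $j$. As $t_{j,n}=w[j]\cdot t_{j+1,n}$ for $j<n$, the rule for $\U$ puts $\psi$ successively into $t_{k,n},t_{k-1,n},\dots,t_{i,n}$. The case of $\F$ is the same with $\chi_1$ omitted. \qed
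\end{proof}

\subsection{The final automaton}

\begin{proposition}\label{prop:char}
A word $w$ satisfies $\varphi$ if and only if some guess $R$ satisfies \textup{(C1)--(C3)} and
\begin{itemize}
\item[\textup{(C4)}] $e_n^R\in q_n$ for large $n$.
\end{itemize}
\end{proposition}

\begin{proof}
``If'' follows from parts (i) of Lemmas~\ref{lem:guess} and~\ref{lem:prefix}, and ``only if'' from their parts (ii). \qed
\end{proof}

The automaton $\A$ first stores $d+1$ letters in a buffer. From then on, its state after reading $w[0]\cdots w[n+d]$ is
\[
\big(q_n,\;w[n]\cdots w[n+d]\big).
\]
On the next letter it updates the first component by~\eqref{eq:update} and shifts the buffer. The state determines $q_n$ and all the estimates $e_n^R$. Thus, for a fixed $R$, each instance of (C1) is an $\Inf$ atom, and (C4) and each instance of (C2) are $\Fin$ atoms. Each instance of (C3) is an $\MP$ atom with the reward $\idf[\xi\in e_n^R]$. The first $d+1$ states of the run affect no atom; we give them reward $0$ and put them in no set. We take the conjunction of these atoms as the clause for $R$. By Proposition~\ref{prop:char}, $\A$ accepts exactly the models of $\varphi$.

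\mypara{Complexity.}
There are at most $2^{2^{|\varphi|}}$ families $q_n$ and $2^{O(|\varphi|^2)}$ buffer contents. Each transition, and the contribution of each state to each atom, can be computed in time exponential in $|\varphi|$. There are $2^{|\rec|}$ clauses with at most $|\rec|+1$ atoms each. This proves Theorem~\ref{thm:auto}.

\section{Verifying MDPs against generalized Rabin mean-payoff conditions}\label{sec:mp}

It remains to prove Theorem~\ref{thm:clause}. After merging the $\Fin$ atoms, the clause is
\[
\alpha\;=\;\Fin(F)\wedge\bigwedge_{\ell}\Inf(S_\ell)\wedge\bigwedge_{j}\MP^{\bowtie v_j}_{\inf}(r_j)\wedge\bigwedge_{i=1}^m\MP^{\bowtie u_i}_{\sup}(g_i).
\]
We may assume $m\geq1$, since we can add the true atom $\MP^{\geq0}_{\sup}(0)$.

For $x:A\to\mathbb R$ and a reward $r$, write $x(s)=\sum_{a\in\Act(s)}x(a)$ and $\avg{r}{x}=\sum_s r(s)\,x(s)$. A \emph{flow} in an end component $C=(T,B)$ is a probability distribution $x$ on $A$ that vanishes outside $B$ and satisfies
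\begin{equation}\label{eq:flow}
\sum\nolimits_{a}x(a)\,\delta(a)(s)=x(s)\qquad\text{for all }s\in S.
\end{equation}
We call $C$ \emph{good} if $T$ is disjoint from $F$, meets every $S_\ell$, and there are flows $x_1,\dots,x_m$ in $C$ with
\begin{equation}\label{eq:good}
\avg{r_j}{x_i}\bowtie v_j\quad\text{for all }i,j,\qquad\qquad\avg{g_i}{x_i}\bowtie u_i\quad\text{for all }i.
\end{equation}
These are the linear constraints of~\cite{FKK15}. For a run $s_0a_0s_1a_1\cdots$, let $f_t(a)$ be the fraction of the first $t$ actions that equal $a$. The average of $r$ over the first $t$ states is then $\avg{r}{f_t}$.

\begin{proposition}[Necessity]\label{prop:nec}
Under any strategy, for almost every run that satisfies $\alpha$, the states and actions occurring infinitely often form a good end component.
\end{proposition}

\begin{proof}
For each state $s$, apply the law of large numbers with $b_k=k$ to the bounded variables $Z_k=\idf[s_k=s]-\delta(a_{k-1})(s)$. It shows that, almost surely,
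\[
f_t(s)-\sum\nolimits_a f_t(a)\,\delta(a)(s)\longrightarrow0\qquad\text{for all }s.
\]
Take a run that has this property and the property in (F1), and that satisfies $\alpha$. Its end component $C$ avoids $F$ and meets every $S_\ell$, and every accumulation point of $(f_t)$ is a flow in $C$. For each $i$, compactness gives a subsequence along which $\avg{g_i}{f_t}$ tends to its limit superior and $f_t$ converges, say to $x_i$. Then $\avg{g_i}{x_i}=\limsup_t\avg{g_i}{f_t}\bowtie u_i$ and $\avg{r_j}{x_i}\geq\liminf_t\avg{r_j}{f_t}\bowtie v_j$. \qed
\end{proof}

For the converse, let $C=(T,B)$ be good, with flows $x_1,\dots,x_m$. The \emph{restarting strategy} plays in rounds $k=1,2,\dots$. Round $k$ uses the flow
\[
y_k=x_{1+(h\bmod m)},\qquad\text{where }h\geq1\text{ is given by }h!\leq k<(h+1)!,
\]
and has three phases.
\begin{enumerate}
\item \emph{Draw} a target state, choosing $s$ with probability $y_k(s)$.
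\item \emph{Travel}: play uniformly among the enabled actions of $B$, until every state of $T$ has been visited in this round and the current state is the target.
\item \emph{Work} for exactly $k$ steps, playing $a\in\Act(s)$ in state $s$ with probability $y_k(a)/y_k(s)$.
\end{enumerate}

\begin{proposition}[Sufficiency]\label{prop:suf}
From every state of a good end component, the restarting strategy satisfies $\alpha$ almost surely.
\end{proposition}

\begin{proof}
Let $L_k$ be the number of travel steps in round $k$. Travelling is a finite irreducible Markov chain on $T$, so $\E[L_k]$ is bounded independently of $k$. Hence almost surely all rounds end, and the run stays in $T$ and visits each of its states infinitely often. This settles the $\Fin$ and $\Inf$ atoms. Moreover, $\sum_kL_k/k^2$ has finite expectation and so converges almost surely. By Kronecker's lemma,
\begin{equation}\label{eq:travel}
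L_1+\dots+L_K=o(K^2)\qquad\text{almost surely.}
\end{equation}

Conditionally on all earlier rounds, the work in round $k$ starts in $s$ with probability $y_k(s)$. If the current state has this distribution, then the next action has the distribution $y_k$, and by~\eqref{eq:flow} the next state has the same distribution as the current one. In particular, the work never meets a state with $y_k(s)=0$. Let $N_k(a)$ count how often $a$ is played during this work. Its conditional expectation is exactly $k\,y_k(a)$. The variables $Z_k=N_k(a)-k\,y_k(a)$ satisfy $|Z_k|\leq k$, so the law of large numbers applies with $b_k=k^2$ and gives
\begin{equation}\label{eq:work}
\sum\nolimits_{k\leq K}N_k=\sum\nolimits_{k\leq K}k\,y_k+o(K^2)\qquad\text{almost surely.}
\end{equation}

Fix a run satisfying~\eqref{eq:travel} and~\eqref{eq:work}, and put
\[
H_K=1+\dots+K,\qquad z_K=\frac1{H_K}\sum\nolimits_{k\leq K}k\,y_k .
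\]
Let $K=K(t)$ be the number of rounds completed within the first $t$ steps. These steps consist of the work of rounds $1,\dots,K$ and at most $L_1+\dots+L_{K+1}+K+1=o(K^2)$ others. So $t=H_K+o(K^2)$ and $t f_t=H_Kz_K+o(K^2)$, which gives
\[
f_t-z_{K(t)}\longrightarrow0 .
\]
Every $z_K$ is a convex combination of $x_1,\dots,x_m$. Therefore
\[
\liminf\nolimits_t\avg{r_j}{f_t}\;\geq\;\min\nolimits_i\avg{r_j}{x_i}\;\bowtie\;v_j .
\]
For $K=(h+1)!-1$, the rounds $k<h!$ have total weight $H_{h!-1}/H_K\leq(h+1)^{-2}$ in $z_K$, and all the other rounds use $x_{1+(h\bmod m)}$. Since $K(t)$ takes every positive value, each $x_i$ is an accumulation point of $(f_t)$. Therefore
\[
\limsup\nolimits_t\avg{g_i}{f_t}\;\geq\;\avg{g_i}{x_i}\;\bowtie\;u_i ,
\]
and all atoms of $\alpha$ hold. \qed
\end{proof}

\mypara{Finishing the proof of Theorem~\ref{thm:clause}.}
By (F2), compute the maximal end components disjoint from $F$. For each of them, check that it meets every $S_\ell$, and look for rational flows satisfying~\eqref{eq:good} by linear programming. Strict inequalities are handled by maximising a common slack $\varepsilon\leq1$ and testing whether the optimum is positive. Let $W_\alpha$ be the set of states of the components found to be good. Part (i) is Proposition~\ref{prop:suf}; the restarting strategy is a fixed program whose only data are the component and its flows. Part (ii) follows from Proposition~\ref{prop:nec}, because a good end component lies in a maximal one disjoint from $F$, and the same flows show that this one is good. \qed

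\section{Conclusions}

Controller synthesis for \frag{} follows from two structural inductions, the law of large numbers and textbook facts about MDPs. Our automaton was chosen for the sake of the proof, and we make no claim about its size in practice.

The restriction on $\U$ was used only in Lemma~\ref{lem:prefix}(ii). Appendix~\ref{app:ext} shows that, if one accepts the translation of LTL to Rabin automata as given, $\U$ may also be allowed below $\G$, as long as it stays outside the frequency operators. Removing this last restriction would be a different matter. Piribauer and Baier~\cite{PB20} reduce the Positivity problem for linear recurrence sequences to almost-sure synthesis for a formula with untils below one frequency operator.

\appendix

\section{Until outside the frequency operators}\label{app:ext}

This appendix is not needed for Theorem~\ref{thm:main}. It uses one more known result: an LTL formula of length $n$ can be translated in doubly exponential time into a deterministic Rabin automaton with $2^{2^{O(n)}}$ states and $2^{O(n)}$ pairs (see, e.g.,~\cite{EKS18}).

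\begin{corollary}
Theorem~\ref{thm:main} holds for all fLTL formulae in which no $\U$ occurs in the scope of a frequency operator.
\end{corollary}

\begin{proof}
Define $I$ and $\rec$ as in Section~\ref{sec:automata}. Then $\rec$ contains all frequency subformulae, and Lemma~\ref{lem:guess} still applies, since its proof concerns only $I$. Following~\cite{FK15}, let $\varphi_R$ be the LTL formula obtained by replacing each maximal frequency subformula with $\true$ if it lies in $R$, and with $\false$ otherwise. We claim that $w\models\varphi$ if and only if $w\models\varphi_R$ for some confirmed $R$.

If $R$ is confirmed, its frequency formulae hold at all large positions by Lemma~\ref{lem:guess}(i), and hence at all positions. They occur positively in $\varphi$, so $w\models\varphi_R$ implies $w\models\varphi$. Conversely, for the guess $R$ of Lemma~\ref{lem:guess}(ii), every frequency subformula is replaced by its truth value, so $\varphi$ and $\varphi_R$ agree on $w$.

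Take the product of the buffer with Rabin automata for all the formulae $\varphi_R$. For each $R$ and each Rabin pair of the automaton for $\varphi_R$, form the clause consisting of that pair and (C1)--(C3). By the claim, this DGRMA accepts exactly the models of $\varphi$. It has $2^{O(|\varphi|)}$ clauses and $\big(2^{2^{O(|\varphi|)}}\big)^{2^{|\varphi|}}=2^{2^{O(|\varphi|)}}$ states. Steps 2 and 3 of Section~\ref{sec:alg} apply unchanged. \qed
\end{proof}

\end{document}
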